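# A short proof of the classification of scaling limits of randomly trapped random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous, Cabezas, Černý and Royfman showed that a nontrivial scaling limit of a randomly trapped random walk on $\mathbb Z$ is either a Brownian motion or a mixture of a fractional kinetics process and a spatially subordinated Brownian motion. Their proof rests on Kallenberg's representation of separately exchangeable random measures. We give a short proof which uses instead the weak compactness of measures on a compact space, applied to the law of a single trap.

## 1. Introduction

We give a new proof of the classification theorem for the Randomly Trapped Random Walks (RTRW) of Ben Arous, Cabezas, Černý and Royfman [1]. These walks include the Montroll–Weiss walk [12], which for heavy-tailed waiting times scales to the Fractional Kinetics (FK) process. They also include the Bouchaud trap model, which on $\mathbb Z$ scales to the singular diffusion of Fontes, Isopi and Newman [8]. That diffusion is one of the Spatially Subordinated Brownian Motions (SSBM) defined in [1]. Others arise from walks on critical trees [2].

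The model is as follows. Let $(\pi_x)_{x\in\mathbb Z}$, the *trapping landscape*, be i.i.d. random probability measures on $(0,\infty)$. Given the landscape, let $(s_x^i)_{x\in\mathbb Z,\,i\ge1}$ be independent, with $s_x^i$ of law $\pi_x$. Let $Y$ be an independent simple random walk started at $0$. Its local time and the clock process are
$$L(x,n)=\sum_{k=0}^n\mathbf 1_{\{Y_k=x\}},\qquad S(n)=\sum_{k=0}^{n-1}s_{Y_k}^{L(Y_k,k)},$$
and the RTRW is
$$X_t=Y_n\qquad\text{for }S(n)\le t<S(n+1).$$
Throughout, $\mathbb P$ and $\mathbb E$ average over all the randomness, including the landscape.

Theorem 2.8 of [1] lists the possible scaling limits of $X$. Its proof, the only one we know of, encodes the durations $s_x^i$ in a random measure on a half-plane and shows that convergence of such measures implies convergence of the walks. The limiting measure is separately exchangeable, so Kallenberg's representation theorem [9, Theorem 9.23] writes it as a sum of seven terms. Three are excluded, and the scaling and local finiteness of the other four are examined in turn. The classification in dimension $d\ge2$, due to Černý and Wassmer [4], relies on the limiting clock having independent increments, which fails in general on $\mathbb Z$.

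We work instead with one trap. Its rescaled Laplace exponent has a size $r\in[0,\infty]$ and a shape, which is a probability measure on $[0,\infty]$. Both range over compact spaces, so their suitably weighted joint law has limit points. The mass at $r=0$ gives the Brownian or FK part of the limit, and the mass on $0<r<\infty$ gives the SSBM part. Nontriviality rules out mass at infinity. A single concavity inequality then separates the two cases of the theorem. No exchangeability theory and no result of [1] is used. Beyond textbook facts, we need only the invariance principle for the local time of simple random walk, which [1] also uses.

Several ingredients come from earlier work. Conditioning on the walk and factorizing over sites is the method of Kesten and Spitzer [10]. Laplace transforms of one trap appear in the sufficient conditions for convergence in [1, Section 2.2] and [4, Theorem 1.4]. Our compactness argument adapts the classical proof of the Lévy–Khintchine formula by canonical measures [7, Chapter XVII] to the cone of Bernstein functions [15]. Related representations, for stable laws on cones and for exchangeable min-infinitely divisible sequences, are in [6] and [3]. Like [1], we deduce tightness from nontriviality, invert the clock, and obtain regular variation by a convergence-of-types argument in the manner of Lamperti [11].

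## 2. Statement of results

We first recall the limiting processes, allowing an arbitrary subordinator where [1] has a stable one. Let $\mathfrak F$ be the set of Laplace exponents of subordinators,
$$f(\lambda)=\mathtt d\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\Pi(dt),\qquad \mathtt d\ge0,\quad\int(1\wedge t)\,\Pi(dt)<\infty .$$
Each $f\in\mathfrak F$ is continuous and concave on $\mathbb R_+=[0,\infty)$, vanishes at $0$, and is strictly increasing unless $f=0$. We give $\mathfrak F$ the topology of pointwise convergence. By monotonicity and continuity, rational arguments suffice to define this topology, so its Borel $\sigma$-field is generated by the evaluations.

**Definition 2.1 (Admissible pair and its clock).** A pair $(b,\mathbb F)$ is *admissible* if $b\in\mathfrak F$ and $\mathbb F$ is a measure on $\mathfrak F$ with
$$\mathbb F(\{0\})=0,\qquad\int(1-e^{-f(1)})\,\mathbb F(df)<\infty .$$
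Given such a pair, take three independent objects:

- a standard Brownian motion $B$, with jointly continuous local time $\ell(x,t)$;
- a subordinator $V$ with Laplace exponent $b$;
- a Poisson process $(x_i,f_i)$ of intensity $dx\otimes\mathbb F$ on $\mathbb R\times\mathfrak F$, marked by conditionally independent subordinators $S^i$ with exponents $f_i$.

The *clock* of the pair and its inverse are
$$\phi_t=V_t+\sum_iS^i_{\ell(x_i,t)},\qquad\psi_u=\inf\{t\ge0:\phi_t>u\}.$$

**Remark 2.2.** For each $n$, the sum $\sum_{|x_i|\le n}S^i_n$ has Laplace transform
$$\exp\Big\{-2n\int(1-e^{-nf(\lambda)})\,\mathbb F(df)\Big\},$$
which tends to $1$ as $\lambda\to0$. The sum is therefore a.s. finite, as required in [1, (2.2)]. Since $\ell(\cdot,t)$ is bounded and compactly supported, $\phi$ is finite and right-continuous. If $(b,\mathbb F)\ne(0,0)$, then $\phi_t\to\infty$ by (A.2), so $\psi$ is finite.

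**Definition 2.3 (FK-SSBM mixture).** For a nonzero admissible pair, set $B^{b,\mathbb F}_u=B_{\psi_u}$. If $b(\lambda)=c\lambda^\gamma$ with $c\ge0$ and $\gamma\in(0,1)$, so that $V$ is $\gamma$-stable, this process is an *FK-SSBM mixture* with index $\gamma$ and intensity measure $\mathbb F$.

As in [1], the pure cases are included: $\mathbb F=0$ gives the FK process and $c=0$ gives an SSBM.

### 2.1. Classification theorem

For $a>0$, define $\sigma_a^\alpha:\mathfrak F\to\mathfrak F$ by $\sigma^\alpha_af(\lambda)=af(a^{-\alpha}\lambda)$.

**Theorem 2.4** ([1, Theorem 2.8])**.** *Let $\rho$ be a positive nondecreasing function. Suppose that, as $\varepsilon\to0$, the processes*
$$X^\varepsilon_u=\varepsilon X_{u/\rho(\varepsilon)},\qquad u\ge0,$$
*converge in law in the Skorokhod space $D(\mathbb R_+)$ to a process $U$ with $\limsup_{u\to\infty}|U_u|=\infty$ a.s. Then $\varepsilon^{-\alpha}\rho(\varepsilon)$ is slowly varying at $0$ for some $\alpha\ge2$, and the following hold.*

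*(i) If $\alpha=2$, then $U$ has the law of $(B_{u/c})_{u\ge0}$ for some $c>0$.*

*(ii) If $\alpha>2$, then $U$ is an FK-SSBM mixture with index $2/\alpha$, whose intensity measure satisfies*
$$\mathbb F(\sigma_a^\alpha A)=a\,\mathbb F(A)\qquad\text{for all }a>0\text{ and all Borel }A\subset\mathfrak F.\tag{2.1}$$

The paper is organized as follows. Section 3 computes the Laplace transforms of the discrete and continuous clocks in terms of one function, which we call the exponent. Section 4 shows that a limit of exponents identifies $U$. Section 5 shows that the exponents do converge and proves the theorem. The Appendix states the facts about Brownian motion that we use.

## 3. Clock processes and their exponents

From now on the hypotheses of Theorem 2.4 are in force. Put
$$Y^\varepsilon_t=\varepsilon Y_{\lfloor t/\varepsilon^2\rfloor},\qquad \ell^\varepsilon(x,t)=\varepsilon L\big(\lfloor x/\varepsilon\rfloor,\lfloor t/\varepsilon^2\rfloor\big),\qquad \phi^\varepsilon_t=\rho(\varepsilon)\,S\big(\lfloor t/\varepsilon^2\rfloor+1\big),$$
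and $\psi^\varepsilon_u=\inf\{t\ge0:\phi^\varepsilon_t>u\}$. Then $X^\varepsilon=Y^\varepsilon\circ\psi^\varepsilon$.

Let $\hat\pi_x$ be the Laplace transform of $\pi_x$. For $k\ge1$ and $y,\lambda\in\mathbb R_+^k$, write $y\cdot f(\lambda)=\sum_jy_jf(\lambda_j)$. The *exponents* of the rescaled walk and of an admissible pair are
$$\Phi_\varepsilon(y,\lambda)=\frac1\varepsilon\,\mathbb E\Big[1-\prod_{j=1}^k\hat\pi_0\big(\rho(\varepsilon)\lambda_j\big)^{y_j/\varepsilon}\Big],\tag{3.1}$$
$$\Phi_{b,\mathbb F}(y,\lambda)=y\cdot b(\lambda)+\int\big(1-e^{-y\cdot f(\lambda)}\big)\,\mathbb F(df).\tag{3.2}$$
We write $\Phi_\varepsilon\to\Phi_{b,\mathbb F}$ for pointwise convergence on $\mathbb R_+^{2k}$ for every $k$. All these functions are continuous and nondecreasing in each variable, so such convergence is automatically locally uniform.

For a nondecreasing right-continuous $h:\mathbb R_+\to\mathbb R_+$, let $h[\,\cdot\,]$ be the measure giving mass $h_t$ to $[0,t]$. For sets $A=(A_1,\dots,A_k)$, let $\ell[x,A]\in\mathbb R_+^k$ be the vector of their masses under $h=\ell(x,\cdot)$. Define $\ell^\varepsilon[x,A]$ in the same way.

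**Lemma 3.1.** *Let $A_1,\dots,A_k$ be disjoint bounded Borel subsets of $\mathbb R_+$, and let $\phi$ be the clock of an admissible pair $(b,\mathbb F)$. Then*
$$\mathbb E\big[e^{-\sum_j\lambda_j\phi^\varepsilon[A_j]}\,\big|\,Y\big]=\prod_{x\in\varepsilon\mathbb Z}\big(1-\varepsilon\,\Phi_\varepsilon(\ell^\varepsilon[x,A],\lambda)\big),\tag{3.3}$$
$$\mathbb E\big[e^{-\sum_j\lambda_j\phi[A_j]}\,\big|\,B\big]=\exp\Big\{-\int_{\mathbb R}\Phi_{b,\mathbb F}(\ell[x,A],\lambda)\,dx\Big\}.\tag{3.4}$$
*In (3.4) the sets may depend measurably on $B$.*

*Proof.* Given $Y$ and the landscape, the holding times are independent, so the conditional transform is
$$\prod_{z\in\mathbb Z}\prod_j\hat\pi_z\big(\rho(\varepsilon)\lambda_j\big)^{\ell^\varepsilon[\varepsilon z,A_j]/\varepsilon}.$$
Averaging over the i.i.d. landscape gives (3.3).

Next let $h$ be continuous and nondecreasing with $h_0=0$, and let $Z$ be a subordinator with exponent $f$. The measures of $Z\circ h$ and of $h$ are the images of $dZ$ and of Lebesgue measure under $v\mapsto\inf\{t:h_t\ge v\}$. Hence the variables $(Z\circ h)[A_j]$ are independent, with Laplace exponents $h[A_j]f$.

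Apply this to $V$ with $h_t=t$, and to $S^i$ with $h=\ell(x_i,\cdot)$. Given $B$ and the Poisson process, the conditional transform is
$$\exp\Big\{-\sum_j|A_j|\,b(\lambda_j)-\sum_i\ell[x_i,A]\cdot f_i(\lambda)\Big\}.$$
Now (3.4) follows from $|A_j|=\int\ell[x,A_j]\,dx$ and the exponential formula for Poisson processes. ∎

**Lemma 3.2.** *An admissible pair is determined by its exponent.*

*Proof.* Let $\Phi=\Phi_{b,\mathbb F}$, and consider the finite measure
$$\nu(df)=b(1)\,\delta_0(df)+(1-e^{-f(1)})\,\mathbb F(df).$$
Appending a coordinate equal to $1$ to both $y$ and $\lambda$ gives
$$\Phi\big((y,1),(\lambda,1)\big)-\Phi(y,\lambda)=\int e^{-y\cdot f(\lambda)}\,\nu(df).$$
By uniqueness of Laplace transforms on $\mathbb R_+^k$, this determines the finite-dimensional marginals of $\nu$, and hence $\nu$. The restriction of $\nu$ to $\{f\neq0\}$ determines $\mathbb F$, and then (3.2) determines $b$. ∎

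## 4. Convergence of processes

We first show that the rescaled clocks neither explode nor vanish.

**Lemma 4.1.** *For every $t>0$,*
$$\lim_{u\to\infty}\limsup_{\varepsilon\to0}\mathbb P[\phi^\varepsilon_t>u]=0,\qquad\lim_{u\to0}\limsup_{\varepsilon\to0}\mathbb P[\phi^\varepsilon_t\le u]=0.\tag{4.1}$$
*Moreover,*
$$\lim_{\lambda\to0}\limsup_{\varepsilon\to0}\Phi_\varepsilon(1,\lambda)=0.\tag{4.2}$$

*Proof.* Write $w^*_t=\sup_{s\le t}|w_s|$. Since $X$ follows the path of $Y$, we have $(X^\varepsilon)^*_u\le(Y^\varepsilon)^*_t$ when $\phi_t^\varepsilon>u$, and $(X^\varepsilon)^*_u\ge(Y^\varepsilon)^*_t$ otherwise. For $u$ outside a countable set, $(X^\varepsilon)^*_u$ converges in law to $U^*_u$. For such $u$ and any $K>0$, Donsker's theorem therefore gives
$$\limsup_{\varepsilon\to0}\mathbb P[\phi_t^\varepsilon>u]\le\mathbb P[U_u^*\le K]+\mathbb P[B_t^*\ge K],$$
$$\limsup_{\varepsilon\to0}\mathbb P[\phi_t^\varepsilon\le u]\le\mathbb P[U_u^*\ge K]+\mathbb P[B_t^*\le K].$$
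In the first bound let $u\to\infty$ and then $K\to\infty$, using that $U$ is unbounded. In the second let $u\to0$ and then $K\to0$, using that $U$ is right-continuous with $U_0=0$. This proves (4.1).

By (A.1) and (A.2), we can fix $t$ so that, for small $\varepsilon$, the event $\{\ell^\varepsilon(\cdot,t)\ge1\text{ on }[0,1]\}$ has probability at least $1/2$. Take $k=1$ and $A_1=[0,t]$ in (3.3). On this event, at least $1/\varepsilon$ of the factors are at most $1-\varepsilon\Phi_\varepsilon(1,\lambda)$. Thus
$$\tfrac12\big(1-e^{-\Phi_\varepsilon(1,\lambda)}\big)\le\mathbb E\big[1-e^{-\lambda\phi^\varepsilon_t}\big],$$
and (4.2) follows from the first part of (4.1). ∎

**Proposition 4.2.** *Suppose that $\Phi_\varepsilon\to\Phi_{b,\mathbb F}$ along some sequence $\varepsilon\to0$, with $(b,\mathbb F)$ admissible. Then the clock of $(b,\mathbb F)$ is a.s. strictly increasing, and $U$ has the law of $B^{b,\mathbb F}$.*

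*Proof.* Use the coupling (A.1), and pass to a subsequence along which it converges almost surely. Fix $0<t_1<\dots<t_k$, and let $A_1=[0,t_1]$ and $A_j=(t_{j-1},t_j]$ for $j\ge2$.

The step functions $x\mapsto\Phi_\varepsilon(\ell^\varepsilon[x,A],\lambda)$ vanish outside a common random compact set. They converge uniformly to the bounded function $\Phi_{b,\mathbb F}(\ell[x,A],\lambda)$. Taking logarithms, we see that the right-hand side of (3.3) converges a.s. to that of (3.4). By bounded convergence,
$$\mathbb E\big[H(Y^\varepsilon)\,e^{-\sum_j\lambda_j\phi^\varepsilon[A_j]}\big]\longrightarrow\mathbb E\big[H(B)\,e^{-\sum_j\lambda_j\phi[A_j]}\big]$$
for every bounded continuous $H$ on $D(\mathbb R_+)$. Hence
$$\big(Y^\varepsilon,(\phi^\varepsilon_t)_{t\in\mathbb Q,\,t>0}\big)\longrightarrow\big(B,(\phi_t)_{t\in\mathbb Q,\,t>0}\big)\qquad\text{in law}.\tag{4.3}$$

By the second part of (4.1), $\phi_t>0$ a.s. for each $t>0$. The function $\ell(\cdot,s+t)-\ell(\cdot,s)$ is a translate of a copy of $\ell(\cdot,t)$, so (3.4) shows that $\phi_{s+t}-\phi_s$ has the law of $\phi_t$. Thus $\phi$ is a.s. strictly increasing. In particular the pair is nonzero, and $\psi$ is finite and continuous.

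By Skorokhod's representation theorem, we may assume that (4.3) holds almost surely. Let $t>0$ be rational. If $t>\psi_u$, then $\phi_t>u$, so eventually $\psi_u^\varepsilon\le t$. If $t<\psi_u$, then $\phi_t<u$ by strict monotonicity, so eventually $\psi^\varepsilon_u\ge t$. The monotone functions $\psi^\varepsilon$ therefore converge pointwise to the continuous function $\psi$, and so locally uniformly. It follows that $Y^\varepsilon\circ\psi^\varepsilon\to B\circ\psi$ locally uniformly, which identifies the law of $U$. ∎

## 5. Set of limiting processes

To compare different scales we need convergence as $\varepsilon\to0$, and not only along subsequences. The next lemma provides the uniqueness that this requires. (In [1], such convergence is a hypothesis of Lemma 7.2, while Lemma 7.1 there gives relative compactness.)

**Lemma 5.1.** *Among admissible pairs whose clock is a.s. strictly increasing, the law of $B^{b,\mathbb F}$ determines $\Phi_{b,\mathbb F}$.*

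*Proof.* Let $W=B\circ\psi$. Here $\psi$ is a continuous nondecreasing map of $\mathbb R_+$ onto itself. The step counts defined in the Appendix thus satisfy $N_n(W,u)=N_n(B,\psi_u)$. By (A.3),
$$\psi_u=\lim_{n\to\infty}4^{-n}N_n(W,u),\qquad\phi_t=\inf\{u:\psi_u>t\},\qquad B_t=W_{\phi_t}.$$
These formulas do not involve $(b,\mathbb F)$, so the law of $W$ determines that of $(B,\phi)$.

Given $y\in\mathbb R_+^k$, put $z_0=0$ and $z_j=y_1+\dots+y_j$, and let
$$A_j=\{t\ge0:\ B_t\in[0,1],\ z_{j-1}<\ell(B_t,t)\le z_j\}.$$
These sets are disjoint, depend only on $B$, and are bounded by (A.2). The function $\ell(x,\cdot)$ increases continuously from $0$ to $\infty$, and its measure is carried by $\{t:B_t=x\}$. Hence $\ell[x,A]=y\,\mathbf 1_{[0,1]}(x)$, and (3.4) gives
$$e^{-\Phi_{b,\mathbb F}(y,\lambda)}=\mathbb E\big[e^{-\sum_j\lambda_j\phi[A_j]}\big].$$
The right-hand side depends only on the law of $(B,\phi)$. ∎

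The following lemma takes the place of Kallenberg's theorem.

**Lemma 5.2.** *Every sequence $\varepsilon\to0$ has a subsequence along which $\Phi_\varepsilon\to\Phi_{b,\mathbb F}$ for some admissible pair.*

We deduce the theorem from it before giving its proof.

*Proof of Theorem 2.4.* By Proposition 4.2 and Lemma 5.1, all the subsequential limits given by Lemma 5.2 coincide. Hence $\Phi_\varepsilon\to\Phi=\Phi_{b,\mathbb F}$ as $\varepsilon\to0$, where $(b,\mathbb F)$ is nonzero and $U$ has the law of $B^{b,\mathbb F}$. In particular, $\Phi(1,\cdot)$ is strictly increasing, with $\Phi(1,0)=0$.

*Regular variation.* Fix $a\in(0,1)$ and put $\theta_\varepsilon=\rho(a\varepsilon)/\rho(\varepsilon)\in(0,1]$. Directly from (3.1),
$$a\,\Phi_{a\varepsilon}(ay,\lambda)=\Phi_\varepsilon(y,\theta_\varepsilon\lambda).$$
By locally uniform convergence, every limit point $\theta$ of $\theta_\varepsilon$ satisfies $a\Phi(ay,\lambda)=\Phi(y,\theta\lambda)$. Taking $k=1$ and $y=\lambda=1$ shows that $\theta=\theta(a)$ is unique and positive.

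As the limit of $\rho(a\varepsilon)/\rho(\varepsilon)$, the function $\theta(a)$ is multiplicative and nondecreasing. Hence $\theta(a)=a^\alpha$ for some $\alpha\ge0$. Thus $\varepsilon^{-\alpha}\rho(\varepsilon)$ is slowly varying, and
$$a\,\Phi(ay,\lambda)=\Phi(y,a^\alpha\lambda).\tag{5.1}$$

*The index.* For $a\in(0,1)$,
$$\Phi(1,a^\alpha)=a\,\Phi(a,1)\le\Phi(a^2,1)\le\Phi(1,a^2).$$
The first inequality holds because $a(1-e^{-v})<1-e^{-av}$ for $v>0$, and it is strict unless $\mathbb F=0$. The second holds because $a^2f(1)\le f(a^2)$ for $f\in\mathfrak F$. Therefore $\alpha\ge2$, and $\alpha=2$ forces $\mathbb F=0$.

*The pair.* Identity (5.1) extends to all $a>0$ on replacing $(y,\lambda)$ by $(y/a,a^{-\alpha}\lambda)$. It says that $\Phi(y,\lambda)=a\Phi(ay,a^{-\alpha}\lambda)$. By (3.2), the right-hand side is the exponent of the admissible pair
$$\big(a\,\sigma_a^\alpha b,\ \ a\,\mathbb F\circ(\sigma_a^\alpha)^{-1}\big).$$
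By Lemma 3.2, this pair equals $(b,\mathbb F)$. Equality of the second components is (2.1). Equality of the first reads $b(\lambda)=a^2b(a^{-\alpha}\lambda)$, and choosing $a=\lambda^{1/\alpha}$ gives $b(\lambda)=c\lambda^{2/\alpha}$ with $c=b(1)$.

For $\alpha>2$ this proves (ii). For $\alpha=2$ we have $\mathbb F=0$, so $c>0$ and $\phi_t=ct$, which proves (i). ∎

*Proof of Lemma 5.2.* Coordinates with $y_j\lambda_j=0$ drop out of (3.1) and (3.2), so we may assume that $y,\lambda\in(0,\infty)^k$.

*Replacing powers by exponentials.* Define
$$g_\varepsilon(s)=\frac{1-\hat\pi_0(\rho(\varepsilon)s)}{\varepsilon},\qquad\tilde\Phi_\varepsilon(y,\lambda)=\frac1\varepsilon\,\mathbb E\big[1-e^{-y\cdot g_\varepsilon(\lambda)}\big].$$
For real $n\ge1$ and $z\in[0,1]$,
$$0\le e^{-nz}-(1-z)^n\le nz^2e^{-nz}\le\frac{1-e^{-nz}}{n}.$$
Here we used $e^{nz}(1-z)^n\ge(1-z^2)^n\ge1-nz^2$, and $v^2\le e^v-1$ for $v\ge0$. Apply this to each factor in (3.1), with $n=y_j/\varepsilon$ and $z=\varepsilon g_\varepsilon(\lambda_j)$. For $\varepsilon\le\min_jy_j$ we obtain
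$$\tilde\Phi_\varepsilon(y,\lambda)\le\Phi_\varepsilon(y,\lambda)\le\Big(1+\sum_j\frac\varepsilon{y_j}\Big)\tilde\Phi_\varepsilon(y,\lambda).\tag{5.2}$$
It therefore suffices to treat $\tilde\Phi_\varepsilon$.

*Size and shape.* Let
$$\kappa(r,z)=\frac{1-e^{-rz}}{1-e^{-r}},\qquad\kappa(0,z)=z,\qquad\kappa(\infty,z)=1.$$
This kernel is continuous on $[0,\infty]\times(0,\infty)$, and $\kappa(r,z)\ge1\wedge z$. For a finite measure $m$ on $[0,\infty]$, put
$$f_m(s)=\int\kappa(t,s)\,m(dt),\qquad s>0.$$
If $m(\{\infty\})=0$, then $f_m$ is the element of $\mathfrak F$ with drift $m(\{0\})$ and Lévy measure $m(dt)/(1-e^{-t})$ on $(0,\infty)$.

Let $\mathcal M$ be the compact metrizable space of probability measures on $[0,\infty]$. We can write $g_\varepsilon=R_\varepsilon f_{M_\varepsilon}$. The size is $R_\varepsilon=g_\varepsilon(1)\in(0,\infty)$, and the shape $M_\varepsilon\in\mathcal M$ is the image under $t\mapsto\rho(\varepsilon)t$ of the probability measure
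$$(\varepsilon R_\varepsilon)^{-1}\big(1-e^{-\rho(\varepsilon)t}\big)\,\pi_0(dt).$$
On the compact space $[0,\infty]\times\mathcal M$, define
$$Q_\varepsilon(dr,dm)=\varepsilon^{-1}(1-e^{-r})\,\mathbb P[R_\varepsilon\in dr,\ M_\varepsilon\in dm].$$
Then
$$\tilde\Phi_\varepsilon(y,\lambda)=\int\kappa\big(r,\,y\cdot f_m(\lambda)\big)\,Q_\varepsilon(dr,dm),$$
and the integrand is continuous in $(r,m)$.

The total mass of $Q_\varepsilon$ is $\tilde\Phi_\varepsilon(1,1)$. By concavity it is at most $s^{-1}\tilde\Phi_\varepsilon(1,s)$ for every $s\in(0,1)$. By (4.2) and (5.2), it stays bounded as $\varepsilon\to0$. Along a subsequence, $Q_\varepsilon$ therefore converges weakly to a finite measure $Q$. For all $k$, $y$ and $\lambda$ at once,
$$\Phi_\varepsilon(y,\lambda)\longrightarrow\Phi(y,\lambda):=\int\kappa\big(r,\,y\cdot f_m(\lambda)\big)\,Q(dr,dm).\tag{5.3}$$

*Identifying the limit.* For every $s>0$, the integrand of $\Phi(1,s)$ is at least $1\wedge f_m(s)\ge m(\{\infty\})$, and it equals $1$ when $r=\infty$. By (4.2), $\Phi(1,s)\to0$ as $s\to0$. Hence $r<\infty$ and $m(\{\infty\})=0$ for $Q$-almost every $(r,m)$.

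Let $b=f_{\bar m}$, where $\bar m=\int_{\{r=0\}}m\,Q(dr,dm)$. This measure is finite and has no atom at $\infty$, so $b\in\mathfrak F$. Let $\mathbb F$ be the image of
$$(1-e^{-r})^{-1}\,\mathbf 1_{\{0<r<\infty\}}\,Q(dr,dm)$$
under $(r,m)\mapsto rf_m$. Since $rf_m(1)=r$ and $Q$ is finite, the pair $(b,\mathbb F)$ is admissible.

In (5.3), the set $\{r=0\}$ contributes $y\cdot b(\lambda)$, and the set $\{0<r<\infty\}$ contributes $\int(1-e^{-y\cdot f(\lambda)})\,\mathbb F(df)$. Thus $\Phi=\Phi_{b,\mathbb F}$. ∎

## Appendix: Brownian motion and local time

We state here the known facts used above. None of them involves traps.

**Theorem A.1** (Révész [13]; see also [5, Theorem J])**.** *A simple random walk $Y$ and a Brownian motion $B$ can be defined on one probability space so that, for every $\delta>0$, almost surely,*
$$|Y_n-B_n|+\sup_{x\in\mathbb Z}|L(x,n)-\ell(x,n)|=O(n^{1/4+\delta}).$$

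We need only the bound $o(\sqrt n)$. Combine it with Brownian scaling and the uniform continuity of $B$ and $\ell$ on bounded time intervals. It follows that one Brownian motion can be coupled, for each $\varepsilon$, with a copy of $Y$ so that for every $T$,
$$\sup_{t\le T}\Big(|Y^\varepsilon_t-B_t|+\sup_{x\in\mathbb R}|\ell^\varepsilon(x,t)-\ell(x,t)|\Big)\xrightarrow{\ \varepsilon\to0\ }0\qquad\text{in probability}.\tag{A.1}$$

The joint continuity of $\ell$, the occupation formula and the support property of $\ell(x,dt)$ are in [14, Chapter VI]. By scaling, $\min_{|x|\le n}\ell(x,t)$ has the law of $\sqrt t\,\min_{|x|\le n/\sqrt t}\ell(x,1)$. Since $\ell(0,1)>0$ and $\ell$ is nondecreasing in $t$, almost surely
$$\min_{|x|\le n}\ell(x,t)\xrightarrow{\ t\to\infty\ }\infty\qquad\text{for every }n.\tag{A.2}$$

Finally, for a continuous path $w$, set $T_0=0$ and
$$T_{k+1}=\inf\{t>T_k:|w_t-w_{T_k}|=2^{-n}\},\qquad N_n(w,t)=\max\{k:T_k\le t\}.$$
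For $w=B$, the increments $T_{k+1}-T_k$ are i.i.d., with mean $4^{-n}$ and variance $O(16^{-n})$. Chebyshev's inequality and the Borel–Cantelli lemma give $T_{\lfloor4^nt\rfloor}\to t$ a.s. for each rational $t$. By monotonicity, almost surely
$$4^{-n}N_n(B,t)\xrightarrow{\ n\to\infty\ }t\qquad\text{for all }t\ge0.\tag{A.3}$$
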